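\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Hochschild cohomology of simple quotients]{Hochschild cohomology of simple quotients\\ of enveloping algebras\\ and higher-spin algebras in all dimensions}
\author{Claude}
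\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild cohomology ring of every simple quotient of a semisimple enveloping algebra with regular central character, and of the quotient by the Joseph ideal in every type. For a class of simple quotients that includes all those of $U(\mathfrak{sl}_n)$, we prove that the equivariant Hochschild cohomology is a polynomial ring. As an application, we find all the cohomology groups of the higher-spin algebra extended by a reflection in any space-time dimension $D\geq 4$. In particular, the deformation underlying Vasiliev's equations is unique for $D>4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\h$, Weyl group $W$ and enveloping algebra $U$. A weight $\lambda\in\h^\ast$ defines a central character, and so a quotient $U_\lambda$ of $U$. The algebra $U_\lambda$ has exactly one simple quotient,
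$$
A=U/I\,.
$$
Among these algebras are the even part of the Weyl algebra $A_n$, for $\g=\mathfrak{sp}(2n)$, and the higher-spin algebra in $D$ dimensions, for $\g=\so(D+1)$. In both examples $I$ is the Joseph ideal, so that $A$ quantizes the closure of the minimal nilpotent orbit.

The Hochschild cohomology of the Weyl algebra and of its invariants under finite groups was found in \cite{AFLS}. Explicit cocycles were given by Feigin, Felder and Shoikhet (FFS) \cite{FFS} and by Sharapov and Skvortsov \cite{SS}, who introduced the Vasiliev resolution for this purpose. For regular $\lambda$, Soergel \cite{Soergel} identified $HH^\bullet(U_\lambda,U_\lambda)$ with the coinvariant algebra of $W$. The case of $\mathfrak{sl}_2$, singular character included, is treated in \cite{FSS}. Apart from the last one, these computations rest on a smooth variety or an orbifold. In general neither is at hand. For instance, outside the types $A$ and $C$ the closure of the minimal orbit has no symplectic resolution and is not a quotient singularity.

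Our main construction is an analog of the Vasiliev resolution for the algebra $A$. It is no longer acyclic, but its cohomology is small. Together with a Hopf algebra argument, this forces the equivariant Hochschild cohomology of $A$ to be a polynomial ring, and so $HH^\bullet(A,A)$ is finitely generated (Theorem \ref{poly}). The result holds whenever $\lambda$ is regular or the associated nilpotent orbit has connected stabilizers. It thus covers all maximal ideals for $\mathfrak{sl}_n$. From it we deduce, for every $\g$ and every regular $\lambda$, the ring isomorphism
\begin{equation}\label{main1}
HH^\bullet(A,A)\simeq \CC[\h]^{W_\lambda}\big/\big(\CC[\h]^W_+\big)\,,\qquad \deg\h^\ast=2\,,
\end{equation}
where $W_\lambda$ is the integral Weyl group (Theorem \ref{regular}). This settles the Joseph ideals of types $B$, $C$, $F$ and $G$. In types $D$ and $E$ the Joseph ideal has singular central character, and the answer is infinite-dimensional:
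\begin{equation}\label{main2}
HH^\bullet(A,A)\simeq H^\bullet(\OO)\otimes\CC[u]\,,\qquad \deg u=\dim_{\CC}\OO\,.
\end{equation}
Here $\OO$ is the minimal orbit and $u$ is a counterpart of the FFS class (Theorem \ref{joseph}). For a general singular $\lambda$ we do not obtain an explicit formula.

These questions come from higher-spin field theory. The interaction vertices of Vasiliev's equations \cite{Vasiliev} are governed by a deformation of the smash product of the higher-spin algebra with a reflection \cite{SS}, \cite{SS3}. The cohomology of this smash product was computed in \cite{SS} for $D=4$, where everything reduces to the Weyl algebra. For $D>4$ a deformation was constructed in \cite{SS2}. It is also stated there that the second cohomology is one-dimensional, but we know of no earlier proof of the upper bound. In Theorem \ref{smash} we compute all the groups for all $D\geq4$. The total cohomology turns out to be finite-dimensional exactly when $D$ is even.

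\section{Harish-Chandra Bimodules}

We write $HH^\bullet(B)=HH^\bullet(B,B)$ and $B^e=B\otimes B^{op}$. Let $G$ be the adjoint group of $\g$, $r$ its rank, $\Delta$ the root system, and $\Delta_\lambda$ the subsystem of roots $\alpha$ with $\langle\lambda,\alpha^\vee\rangle\in\mathbb Z$. The Weyl group of $\Delta_\lambda$ is $W_\lambda$. We take $\lambda$ dominant and denote by $M(\gamma)$ and $L(\gamma)$ the Verma module and the simple module with highest weight $\gamma-\rho$.

A bimodule over a quotient of $U$ will be called a \emph{$G$-bimodule} if the action $\ad\g$ integrates to a rational action of $G$. It is \emph{Harish-Chandra} if it is also finitely generated. We use the following standard facts \cite{Jantzen}. A nonzero quotient $B$ of $U_\lambda$ has finite $G$-multiplicities and $B^G=\CC$. A Harish-Chandra $U_\lambda$-bimodule has finite length, and its Gelfand--Kirillov dimension equals that of $U$ modulo its left or its right annihilator. Since this dimension drops in proper quotients of a prime algebra, we have:
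\begin{itemize}
\item[(F)] A simple Harish-Chandra $U_\lambda$-bimodule annihilated by $I$ on one side is annihilated by $I$ on both sides.
\end{itemize}
For regular $\lambda$ we also use the Bernstein--Gelfand theorem \cite{BG}. It says that $-\otimes_{U_\lambda}M(\lambda)$ is an equivalence between Harish-Chandra $(U,U_\lambda)$-bimodules and the modules of category $\mathcal O$ with weights in $\lambda-\rho+\mathbb Z\Delta$.

The associated variety of $I$ is the closure of a nilpotent orbit. Consider the condition
\begin{itemize}
\item[(C)] Every simple Harish-Chandra $A$-bimodule is isomorphic to $A$.
\end{itemize}

\begin{lemma}\label{cond}
Condition \textup{(C)} holds if $\lambda$ is regular, and also if the nilpotent orbit of $I$ has connected stabilizers in $G$. It implies that $M\simeq A\otimes M^G$ for every $G$-bimodule $M$ over $A$.
\end{lemma}

\begin{proof}
For regular $\lambda$, the simple Harish-Chandra $U_\lambda$-bimodules correspond to the modules $L(w\lambda)$ with $w\in W_\lambda$. Among these, $I$ annihilates only $L(\lambda)$.

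In the second case we apply Losev's functor $M\mapsto M_\dagger$ \cite[Theorem 1.3.1]{Losev}. It takes the category of bimodules supported on the orbit closure, modulo those supported on the boundary, to finite-dimensional $Q$-equivariant bimodules over the $W$-algebra. Here $Q$ is the reductive part of the stabilizer. The functor is exact, fully faithful and compatible with annihilators, and its image is closed under subquotients. So the algebra $A_\dagger$ has no nontrivial $Q$-stable ideals. As $Q$ is connected and its Lie algebra acts by commutators, $A_\dagger$ is a matrix algebra and every equivariant $A_\dagger$-bimodule is a multiple of $A_\dagger$. A simple Harish-Chandra $A$-bimodule $M$ has full support. Hence $M_\dagger\simeq A_\dagger$ and $M\simeq A$.

Finally, $A$ is a projective $G$-bimodule, because $\Hom_{A^e}(A,M)=M^G$. Under (C), every $G$-bimodule is therefore a direct sum of copies of $A$.
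\end{proof}

The next lemma says that certain completions do not change the cohomology.

\begin{lemma}\label{vanish}
Let $\mathfrak k\subset\g$ be a semisimple subalgebra and $N$ an $A$-bimodule. Suppose that $N\simeq\prod_kN_k/\bigoplus_kN_k$ under $\ad\mathfrak k$, where the $N_k$ are finite-dimensional and each irreducible module occurs in only finitely many of them. Then $HH^\bullet(A,N)=0$.
\end{lemma}

\begin{proof}
We show by induction on $i$ that $\Ext^i_{A^e}(M,N)=0$ for all finitely generated bimodules $M$ on which $\ad\mathfrak k$ is locally finite. Let $V\subset M$ be a finite-dimensional $\mathfrak k$-stable generating subspace, and put $K=A^e\otimes^L_{U(\mathfrak k)}V$. The Chevalley--Eilenberg complex shows that the homology of $K$ lies in the same class of bimodules. Also $H_0(K)$ maps onto $M$. The complex $\mathrm{RHom}_{A^e}(K,N)=C^\bullet(\mathfrak k,V^\ast\otimes N)$ is acyclic, since the Casimir element is invertible on $V^\ast\otimes N$. The vanishing in degrees below $i$ now gives
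$$
\Ext^i_{A^e}(M,N)\subset\Ext^i_{A^e}(H_0(K),N)\subset H^i\mathrm{RHom}_{A^e}(K,N)=0\,.\qedhere
$$
\end{proof}

For example, the trace $A\to A^G=\CC$ identifies the simple algebra $A$ with the $G$-finite part of $A^\ast$. The lemma applies to $A^\ast/A$ and gives
\begin{equation}\label{dual}
HH^\bullet(A)\simeq HH^\bullet(A,A^\ast)=HH_\bullet(A,A)^\ast\,.
\end{equation}
Our results thus determine the Hochschild homology as well.

\section{Vasiliev Complex}

Let $B$ be a nonzero quotient of $U_\lambda$. Each $x\in\g$ acts on Hochschild cochains by insertion:
$$
(\iota_xf)(a_1,\ldots,a_{p-1})=\sum_{j=0}^{p-1}(-1)^jf(a_1,\ldots,a_j,x,a_{j+1},\ldots,a_{p-1})\,.
$$
The operators $\iota_x$ anticommute and differentiate the cup product. If $\partial$ is the Hochschild differential, then $\partial\iota_x+\iota_x\partial$ is the action of $\ad x$ on cochains.

Following \cite{BL}, by an \emph{equivariant complex} we mean a bounded complex $(M,\delta)$ of $B$-bimodules with a compatible rational $G$-action and with anticommuting bimodule maps $i_x$ of degree $-1$. These must be linear and equivariant in $x\in\g$ and satisfy
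$$
\delta i_x+i_x\delta=x_M-\ad x\,,
$$
where $x_M$ is the differential of the $G$-action. A $G$-bimodule is an equivariant complex concentrated in degree zero. Let $x_a$ and $\xi^a$ be dual bases of $\g$ and $\g^\ast$, with $\deg\xi^a=2$. With the usual sign rule, define the Cartan complex
$$
C_G(B,M)=\bigoplus_{k,p}\Hom_G(S^k\g\otimes B^{\otimes p},M)\,,\qquad \partial_G=\partial+\delta-\xi^a(\iota_{x_a}+i_{x_a})\,,
$$
and denote its cohomology by $HH_G^\bullet(B,M)$. Complexes of this kind are used in the quantization of moment maps, see \cite{ENST}. The functor $C_G(B,-)$ is exact. It preserves quasi-isomorphisms, as one sees by filtering by $2k+p$. The complex $C_G(B,B)$ is a dg algebra over $S=S(\g^\ast)^G=\CC[p_1,\ldots,p_r]$.

\begin{lemma}\label{koszul}
For a $G$-bimodule $M$ there is a spectral sequence $S\otimes HH^\bullet(B,M)\Rightarrow HH^\bullet_G(B,M)$. Moreover, $HH^\bullet(B,M)$ is the cohomology of the Koszul complex $C_G(B,M)\otimes\Lambda[\eta_1,\ldots,\eta_r]$, $\partial_G\eta_i=p_i$. For $M=B$ this is an isomorphism of rings.
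\end{lemma}

\begin{proof}
Since $B^e$ is Noetherian, the bar resolution is equivariantly homotopy equivalent to a resolution by bimodules $B^e\otimes V_p$ with $\dim V_p<\infty$. So the complex $K$ of $G$-finite cochains computes $HH^\bullet(B,M)$. The homotopies $\iota_x$ show that $G$ acts trivially on its cohomology. Filtering by the degree in $\xi$ gives the spectral sequence.

Extend this filtration by giving $\eta_i$ the polynomial degree of $p_i$. The first page becomes $H(S\otimes\Lambda[\eta])\otimes H(K)=H(K)$. Hence, setting $\xi=\eta=0$ is a quasi-isomorphism onto $K^G$. This map is multiplicative.
\end{proof}

Let $\End^f(B)$ be the space of $G$-finite linear endomorphisms of $B$. It carries a bimodule structure and a commuting action of $\g$:
$$
(afb)(z)=af(bz)\,,\qquad (x\circ f)(z)=f(zx)-f(z)x\,.
$$
We define the \emph{Vasiliev complex} to be the Chevalley--Eilenberg complex of this action,
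$$
\Omega=\Lambda\g^\ast\otimes\End^f(B)\,.
$$
It is modeled on the resolution of \cite{SS}. There the differentials $dz$ play the part of $\g^\ast$, and functions of the doubled set of variables play that of $\End^f(B)$. With the usual contractions $i_x$, the complex $\Omega$ is equivariant. Comparing resolutions as in Lemma \ref{koszul}, we find
$$
H^q(\Omega)=\Ext^q_U(B,B)\,,
$$
where $B$ is regarded as a right $U$-module. These groups are $G$-bimodules over $B$. They have finite multiplicities, because $B$ has an equivariant resolution by modules $V_q\otimes U$ with $\dim V_q<\infty$.

The following is an algebraic version of the Hopf--Borel theorems on the cohomology of a Lie group and of its classifying space \cite{Borel}.

\begin{proposition}\label{hopf}
Suppose that $\Ext^q_U(B,B)\simeq B^{\oplus b_q}$ as a bimodule for every $q$. Then $HH_G^\bullet(B)$ is a polynomial ring on generators of even degrees $2m_1,\ldots,2m_k$, and
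$$
\sum_qb_qt^q=\prod_{i=1}^k(1+t^{2m_i-1})\,.
$$
\end{proposition}

\begin{proof}
Put $E=C_G(B,B)$, so that $E^0=\CC$. A one-cocycle of $E$ is a derivation of $B$ vanishing on $\g$, and is therefore zero.

We first claim that the dg $E$-module $N=C_G(B,\Omega)$ is quasi-isomorphic to $\CC$. A Hochschild cocycle $f$ of positive degree with values in $\End^f(B)$ is, up to sign, the coboundary of
$$
f'(a_1,\ldots,a_{p-1})(z)=f(a_1,\ldots,a_{p-1},z)(1)\,,
$$
and this formula is equivariant. The zero-cocycles are the right multiplications. Filtering by the degree in $S\g^\ast\otimes\Lambda\g^\ast$, we see that $N$ is quasi-isomorphic to its subcomplex $(S\g^\ast\otimes\Lambda\g^\ast\otimes B)^G$. Filter the latter by the total number of factors $\g^\ast$. The leading differential is then the Koszul differential $\xi^ai_{x_a}$, with cohomology $B^G=\CC$. Any functional on $N^0$ that is nonzero on $H^0(N)$ defines a quasi-isomorphism of $E$-modules $N\to\CC$.

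The truncations $\tau_{\leq q}\Omega$ are equivariant subcomplexes. They give a finite filtration of $N$ whose $q$-th quotient is quasi-isomorphic to $E^{\oplus b_q}[-q]$. After applying $\CC\otimes^L_E-$, this quotient has cohomology $\CC^{b_q}$ in degree $q$. The connecting maps raise the degree and lower $q$, so they vanish. Consequently,
$$
\mathcal H=\Tor^E(\CC,\CC)
$$
is finite-dimensional, with Poincar\'e polynomial $\sum b_qt^q$. Note that $b_0=1$.

Next we make $\mathcal H$ a Hopf algebra. It is the cohomology of the bar construction $\mathrm{Bar}\,E=T(E^{>0}[1])$. The braces $f\{g_1,\ldots,g_n\}$ of Hochschild cochains, extended linearly over $S\g^\ast$, preserve $E^{>0}$. They define an associative product $\ast$ that makes the tensor coalgebra $\mathrm{Bar}\,E$ a bialgebra \cite{GV}, \cite{GJ}. Let $\mu\in E^2$ be the sum of the multiplication of $B$ and the zero-cochain $\xi^ax_a$. Since $\mu$ is primitive, $[\mu,-]_\ast$ is both a derivation and a coderivation. Its components are the Gerstenhaber bracket $[\mu,f]=\pm\partial_Gf$ and $\mu\{f,g\}=\pm f\cup g$, with the standard signs. The higher components vanish because $\mu$ has at most two arguments. Thus $[\mu,-]_\ast$ is the bar differential, and $\mathcal H$ is a connected graded Hopf algebra. The Leibniz rule for $f\ast g$ also shows that $f\{g\}$ is a homotopy for the cup commutator, so $H(E)$ is graded commutative.

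Filter $\mathcal H$ by powers of its augmentation ideal. The Hopf algebra $\gr\mathcal H$ is generated by primitive elements. By the Milnor--Moore theorem it is the enveloping algebra of a graded Lie algebra $P$. Finite dimension forces $P$ to be odd, so $\gr\mathcal H=\Lambda P$ as a Hopf algebra. Let $2m_i-1$ be the degrees of a basis of $P$.

It remains to recover $E$. Replace it by the quasi-isomorphic subalgebra $\CC\oplus E'\oplus E^{\geq3}$, where $E'$ is a complement of $\partial_GE^1$ in $E^2$. This does not change the coalgebra $\mathcal H$. The cobar construction of the bar construction is quasi-isomorphic to $E$, and its length filtration is now finite in each degree. We obtain multiplicative spectral sequences
$$
S(P[-1])=\mathrm{Cotor}_{\gr\mathcal H}(\CC,\CC)\Rightarrow\mathrm{Cotor}_{\mathcal H}(\CC,\CC)\Rightarrow H(E)\,.
$$
Both collapse, since all total degrees are even. Lifts of a basis of $P[-1]$ generate the commutative algebra $H(E)$. They are algebraically independent, by comparison of Poincar\'e series.
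\end{proof}

\begin{theorem}\label{poly}
Let $A$ satisfy \textup{(C)}. Then $HH^\bullet_G(A)$ is a polynomial ring on generators of even degrees $2m_1,\ldots,2m_k$, where
\begin{equation}\label{sum}
\sum_{i=1}^k(2m_i-1)=\dim\g-\GK A\,.
\end{equation}
The ring $HH^\bullet(A)$ is a finite module over $HH^\bullet_G(A)$ and hence is finitely generated.
\end{theorem}

\begin{proof}
By Lemma \ref{cond}, Proposition \ref{hopf} applies to $A$. The last assertion then follows from Lemma \ref{koszul}.

For \eqref{sum} we must show that the top nonzero group $\Ext^q_U(A,A)$ has degree $j=\dim\g-\GK A$. The algebra $U$ is Auslander regular and Cohen--Macaulay. So $N^q=\Ext^q_U(A,U)$ satisfies $\GK N^q\leq\dim\g-q$, and $N^j\neq0$. On the other hand, $N^q$ is a Harish-Chandra $U_\lambda$-bimodule annihilated by $I$ on the right. If nonzero, it has dimension $\GK A$. Hence $N^q=0$ for $q>j$, and $A$ has projective dimension $j$ over $U$. It follows that $\Ext^j_U(A,A)=N^j/IN^j$. This is nonzero by (F), applied to a simple quotient of $N^j$.
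\end{proof}

\section{Regular Central Characters}

In this section $\lambda$ is regular and $B=U_\lambda$. For $t\in\h^\ast$, the central character of $\lambda+\varepsilon t$ defines a flat deformation $B_t$ of $B$ over the dual numbers $\CC[\varepsilon]$. Let $\kappa(t)\in HH^2(B)$ be its class. By Soergel's theorem \cite{Soergel}, $\kappa$ induces an isomorphism
\begin{equation}\label{coinv}
\CC[\h]\big/\big(\CC[\h]^W_+\big)\simeq HH^\bullet(B)\,.
\end{equation}
(Localization identifies the right-hand side with the cohomology of the flag variety, and $\kappa$ with the Chern class map.) In particular, $W$ acts on $HH^\bullet(B)$.

The Koszul resolution of $B$ over $U$ shows that $\Ext_U^q(B,B)$ and $\Tor^U_q(B,B)$ are isomorphic to $B\otimes\Lambda^q\CC^r$. Let $J$ be the kernel of the projection $\pi:B\to A$. There is a change of rings spectral sequence
$$
\Ext^p_{B^e}(\Tor^U_q(B,B),J)\Rightarrow HH^{p+q}(U,J)=H^{p+q}(\g,J)\,.
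$$
Its limit is zero because $J^G=0$. A lowest nonzero group $HH^p(B,J)$ would survive, so there is none. Thus $\pi$ induces an isomorphism $HH^\bullet(B)\simeq HH^\bullet(B,A)$, and by Lemma \ref{koszul} the same holds equivariantly. Restriction of cochains from $A$ to $B$ now gives compatible ring homomorphisms
$$
\psi:HH^\bullet(A)\to HH^\bullet(B)\,,\qquad \psi_G:HH_G^\bullet(A)\to HH_G^\bullet(B)\,,
$$
the second of which is $S$-linear.

\begin{lemma}\label{inv}
The image of $\psi$ consists of $W_\lambda$-invariants.
\end{lemma}

\begin{proof}
For a complex $X$ of $B$-bimodules and $y\in HH^\bullet(B)$, put $y^L_X=y\otimes1_X$ and $y^R_X=1_X\otimes y$. These elements of $\Ext^\bullet_{B^e}(X,X)$ are natural in $X$ and multiplicative in $y$. If $y=\psi(z)$, then
\begin{equation}\label{lr}
y^L_A=y^R_A\,.
\end{equation}
Indeed, both sides equal the restriction of $z\in\Ext_{A^e}^\bullet(A,A)$ to $B^e$. This follows from the naturality of the maps $X\otimes_B^LA\to X\leftarrow A\otimes_B^LX$ for complexes $X$ of $A$-bimodules.

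Let $s$ be the reflection in a simple root of $\Delta_\lambda$. The projective cover of $L(s\lambda)$ has a submodule $M(\lambda)$ with quotient $M(s\lambda)$. The Bernstein--Gelfand equivalence turns this into an exact sequence
$$
0\to B\to\Theta\to T\to0\,.
$$
Here $\Theta$ is a direct summand of $V\otimes B$ for a finite-dimensional $G$-module $V$, and $T$ is a $B$-bimodule with $\End T=\CC$. The only simple quotient of $\Theta$ corresponds to $L(s\lambda)$, so (F) gives $\Theta\otimes_BA=0$. As $\Theta$ is projective on the right,
\begin{equation}\label{shift}
T\otimes^L_BA\simeq A[1]\,.
\end{equation}

Lift the idempotent defining $\Theta$ to $V\otimes B_t$, and lift the invariant vector defining the map $B\to\Theta$. We get a map $B_t\to\Theta_t$ whose cokernel $T_t$ is a flat deformation of $T$. Since $\End T=\CC$, the center of $U$ acts on $T_t$ from the left through a character with values in $\CC[\varepsilon]$. To find this character, tensor with $M(\lambda+\varepsilon t)$ over $B_t$. The result is the cokernel of a map of flat $\CC[\varepsilon]$-modules that is injective modulo $\varepsilon$. It is therefore a flat deformation of $M(s\lambda)$, and all its weights are shifted by $\varepsilon t$. So the character is that of $s\lambda+\varepsilon t$, or equivalently of $\lambda+\varepsilon s(t)$.

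Thus $T$ lifts to a $(B_{s(t)},B_t)$-bimodule, and the obstruction $\kappa(s(t))^L_T-\kappa(t)^R_T$ vanishes. By \eqref{coinv}, $s(y)^L_T=y^R_T$ for all $y$. For $y=\psi(z)$ and $X=T\otimes^L_BA$ we now obtain
$$
s(y)^L_X=y_T^R\otimes 1_A=1_T\otimes y^L_A=1_T\otimes y^R_A=y^R_X\,.
$$
By \eqref{shift} and \eqref{lr}, $(s(y)-y)^L_A=0$. Composing with $\pi$, we see that $s(y)-y$ vanishes in $HH^\bullet(B,A)\simeq HH^\bullet(B)$.
\end{proof}

\begin{theorem}\label{regular}
For regular $\lambda$, the map $\psi$ is an isomorphism of $HH^\bullet(A)$ onto $HH^\bullet(B)^{W_\lambda}$. In other words, \eqref{main1} holds.
\end{theorem}

\begin{proof}
By Proposition \ref{hopf}, $R=HH^\bullet_G(B)$ is a polynomial ring on $r$ generators of degree two. It is finite over $S$ by \eqref{coinv} and the spectral sequence of Lemma \ref{koszul}. Hence it is free over $S$, and $HH^\bullet(B)=R/S_+R$. We may therefore identify $R$ with $\CC[\h]$ and $S_+R$ with $(\CC[\h]_+^W)$.

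Write $H=HH^\bullet_G(A)=\CC[z_1,\ldots,z_k]$, ordered so that $m_1\geq\cdots\geq m_k$. By Lemma \ref{inv}, the ideals $\mathfrak a=\psi_G(H_+)R$ and $\mathfrak b=R_+^{W_\lambda}R$ satisfy $S_+R\subset\mathfrak a\subset\mathfrak b$. In particular, $\mathfrak a$ has height $r$, and $k\geq r$. The images of $z_i,\ldots,z_k$ generate an ideal of height at least $r-i+1$. So we can choose successively a regular sequence $f_r,\ldots,f_1\in\mathfrak a$, with $f_i$ homogeneous of polynomial degree $m_i$.

The algebra $R/(f)$ has top polynomial degree $\sum_{i\leq r}(m_i-1)$. It maps onto $R/\mathfrak b$, which has top degree $|\Delta_\lambda|/2$. Joseph's formula for regular $\lambda$ reads $\GK A=|\Delta|-|\Delta_\lambda|$ \cite{Joseph2}. Combining it with \eqref{sum}, we get
$$
r+|\Delta_\lambda|\leq\sum_{i=1}^r(2m_i-1)\leq\sum_{i=1}^k(2m_i-1)=r+|\Delta_\lambda|\,.
$$
Hence $k=r$ and the two top degrees agree. Every nonzero ideal of the complete intersection $R/(f)$ contains its top component, so $(f)=\mathfrak a=\mathfrak b$.

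It follows that the $\psi_G(z_i)$ form a regular sequence. Thus $R$ is a free $H$-module of rank $\dim R/\mathfrak b=|W_\lambda|$, with a basis containing $1$. Being a direct summand of $R$, the ring $H$ is free over $S$, and Lemma \ref{koszul} gives $HH^\bullet(A)=H/S_+H$. This algebra embeds in $(R/S_+R)^{W_\lambda}$, and both have dimension $|W|/|W_\lambda|$.
\end{proof}

\section{Joseph Ideals and the FFS Class}

Let now $\g$ be simple and not of type $A$, and let $I$ be the Joseph ideal \cite{Joseph1}, \cite{BJ}. We also allow $\g=\so(6)$. For every $\so(N)$ with $N\geq5$, the algebra $A$ is that of higher symmetries of the Laplacian on $\CC^{N-2}$ \cite{Eastwood}, \cite{LS}. In all cases
$$
\gr A=\CC[\overline\OO]=\bigoplus_{k\geq0}V_{k\theta}\,,\qquad \overline\OO=\OO\cup\{0\}\,,
$$
where $\OO$ is the minimal orbit and $\theta$ is the highest root. Put $d=\dim\OO\geq4$.

For $\g=\so(N)$, let $\sigma$ be the automorphism induced by a reflection of $\CC^N$. In the next proposition $g$ is either the identity or, for $N\geq6$, the automorphism $\sigma$. We denote by $Ag$ the bimodule $A$ with the right action twisted by $g$, and by $2k_g$ the codimension of the fixed locus $\OO^g$. The locus $\OO^\sigma$ is the minimal orbit of $\so(N-1)$, so $k_\sigma=1$.

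\begin{proposition}\label{gysin}
There are a class $u\in HH^d(A)$ and exact sequences
$$
\cdots\to HH^{i-d}(A,Ag)\xrightarrow{u}HH^i(A,Ag)\xrightarrow{\mathrm{res}}H^{i-2k_g}(\OO^g)\to HH^{i-d+1}(A,Ag)\to\cdots
$$
The map $\mathrm{res}$ is a ring homomorphism for $g=1$, and a module homomorphism over it for $g=\sigma$. In the orthogonal case, $\sigma$ fixes $u$ and commutes with all the maps.
\end{proposition}

\begin{proof}
For a homogeneous function $f$ of positive degree, let $\mathcal E_f$ be the microlocalization of $A$ \cite{AVV}. This is a complete filtered algebra with $\gr\mathcal E_f=\CC[Y]$, where $Y=\{f\neq0\}\subset\OO$, and it is functorial in $Y$. Cover $\OO$ using a basis of linear functions, taken to be $\sigma$-eigenvectors in the orthogonal case. Let $\mathcal E^\bullet$ be the \v Cech complex of this cover.

The cohomology of $\gr\mathcal E^\bullet$ is $\bigoplus_kH^\bullet(\mathbb P,\mathcal O(k))$, where $\mathbb P=\OO/\CC^\times$. The Liouville form identifies the canonical bundle of $\mathbb P$ with $\mathcal O(-d/2)$. By Kodaira vanishing and Serre duality, the cohomology consists of $\gr A$ in degree $0$ and its graded dual in degree $d-1$. These degrees are not adjacent, so the spectral sequence of the complete filtration degenerates. Thus $\mathcal E^\bullet$ has two cohomology bimodules: $A$, and a bimodule $L$ isomorphic to $\prod_kV_{k\theta}$ under $\ad\g$. We get a triangle
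\begin{equation}\label{tri}
L[-d]\to A\to\mathcal E^\bullet\to L[1-d]\,.
\end{equation}
The $\g$-invariant vector of $L$ defines a bimodule map $A\to L$. It commutes with $\sigma$, which preserves the Liouville form. As $A$ is simple, the map is injective, with image $\bigoplus_kV_{k\theta}$. Under $\so(N-1)$, the module $V_{k\theta}$ of $\so(N)$ contains only highest weights with first coordinate $k$. So Lemma \ref{vanish} applies with $\mathfrak k=\g^g$ and gives $HH^\bullet(A,Lg)\simeq HH^\bullet(A,Ag)$. Define $u$ as the composition $A[-d]\to L[-d]\to A$. In view of \eqref{tri}, it remains to prove that
\begin{equation}\label{micro}
HH^\bullet(A,\mathcal E^\bullet g)\simeq H^{\bullet-2k_g}(\OO^g)\,.
\end{equation}

We argue as in \cite{BrG} and \cite{DE}. Let $C$ be the complex of Hochschild cochains of finite filtration degree with values in $\mathcal E_fg$. It computes $HH^\bullet(A,\mathcal E_fg)$, because the bar resolution is filtered homotopy equivalent to a free resolution with finitely generated terms. Its filtration $F$ is complete and exhaustive. By the twisted Hochschild--Kostant--Rosenberg theorem (see \cite{DE}),
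$$
H^n(\gr C)=\Omega^{n-2k_g}(Y^g)\,\nu\,.
$$
Here polyvectors on $Y^g$ are identified with differential forms by the symplectic structure. For $g=1$ we have $\nu=1$, and for $g=\sigma$ the class $\nu$ is the normal component of the Poisson bivector. The untwisted groups act on the twisted ones by restriction of forms.

For $g=1$, the first differential $\partial_1$ of the spectral sequence is a square-zero derivation that takes a function to its Hamiltonian vector field. It is therefore the de Rham differential. For $g=\sigma$ we have $\partial_1\nu=\alpha\nu$, and by naturality $\alpha$ is a closed $\g^\sigma$-invariant one-form on all of $\OO^\sigma$. Such a form is zero, since $\g^\sigma$ is perfect and acts transitively. So $\partial_1$ is again the de Rham differential.

A form of weight $w$ under dilations gives a class in $H^n(\gr C)$ of filtration degree $w+k_g-n$. Consider the subcomplexes
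$$
C^n_j=\{c\in F_{j-n}C^n:\ \partial c\in F_{j-n-1}C^{n+1}\}\,.
$$
By Deligne's d\'ecalage lemma \cite[1.3.4]{Deligne}, the symbol map from $C_j/C_{j-1}$ to the de Rham complex of weight $j-k_g$ is a quasi-isomorphism. In nonzero weight this complex is contracted by the Euler vector field. The filtration $C_j$ is complete and exhaustive, so we obtain quasi-isomorphisms
$$
C\longleftarrow C_{k_g}\longrightarrow\Omega^{\bullet-2k_g}(Y^g)\,.
$$
They are natural in $Y$ and respect products and the action of $\sigma$. Passing to \v Cech complexes and applying the algebraic de Rham theorem proves \eqref{micro}.
\end{proof}

\begin{theorem}\label{joseph}
For $\g$ of type $B_n$, $C_n$, $F_4$ or $G_2$, the ring $HH^\bullet(A)$ is isomorphic to the cohomology ring of $\mathbb HP^{n-1}$, $S^{2n}$, the Cayley plane or $S^6$, respectively. For $\g$ of type $D_n$ with $n\geq3$, $E_6$, $E_7$ or $E_8$, there is a ring isomorphism
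$$
HH^\bullet(A)\simeq H^\bullet(\OO)\otimes\CC[u]\,.
$$
\end{theorem}

\begin{proof}
In the first four cases the central characters are as follows \cite{Joseph1}:
$$
\begin{array}{c|c|c}
\g&\lambda&\text{type of }W_\lambda\\ \hline
B_n&(n-\frac32,\ldots,\frac32,1,\frac12)&B_{n-1}\times B_1\\[1mm]
C_n&(n-\frac12,\ldots,\frac32,\frac12)&D_n\\[1mm]
F_4&\frac12\omega_1+\frac12\omega_2+\omega_3+\omega_4&B_4\\[1mm]
G_2&\omega_1+\frac13\omega_2&A_2
\end{array}
$$
All of them are regular, and \eqref{main1} becomes Borel's presentation of the stated rings.

In the remaining cases $d=2h-2$, where $h$ is the Coxeter number. We first describe the ring $H^\bullet(\OO)$; for its additive structure see also \cite{Juteau}. The orbit is homotopy equivalent to $G/Q$, where $Q$ is connected and reductive, has Cartan subalgebra $\mathfrak t=\ker\theta$, and has codimension $2d-1$ in $G$. By Cartan's theorem \cite{Cartan}, $H^\bullet(\OO)$ is the Koszul homology of $\CC[\mathfrak t]^{W_Q}$ with respect to $p_1,\ldots,p_r$.

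Let $p_r$ be the invariant of polynomial degree $h$. The nonzero common zeros of $p_1,\ldots,p_{r-1}$ in $\h$ are regular eigenvectors of Coxeter elements \cite{Springer}, so none lies in $\mathfrak t$. Hence $\mathcal J=\CC[\mathfrak t]^{W_Q}/(p_1,\ldots,p_{r-1})$ is a finite-dimensional complete intersection. Its top cohomological degree is
$$
(\dim G+r-2h)-(\dim Q+r-1)=2d-2h=d-2\,.
$$
In particular, $p_r$ vanishes in $\mathcal J$, and
\begin{equation}\label{orbit}
H^\bullet(\OO)=\mathcal J\otimes\Lambda[\zeta]\,,\qquad\deg\zeta=d+1\,.
\end{equation}

For $\so(2n)$ this can be made explicit. Write points of $\mathfrak t$ as $(a,-a,y_1,\ldots,y_{n-2})$, and put $c=a^2$ and $e=y_1\cdots y_{n-2}$. The invariants restrict to the Pfaffian $-ce$ and the coefficients of $\tau,\ldots,\tau^{n-1}$ in $(1+c\tau)^2\prod(1+y_i^2\tau)$. Eliminating the elementary symmetric functions of the $y_i^2$ gives
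\begin{equation}\label{Dn}
\mathcal J=\CC[c,e]\big/\big(ce,\ e^2-(n-1)(-c)^{n-2}\big)\,.
\end{equation}
The reflection $\sigma$ changes the sign of $e$ and fixes $c$ and $\zeta$.

By Proposition \ref{gysin}, $\mathrm{res}$ is bijective in degrees up to $d-2$. The obstruction to lifting $\zeta$ lies in $HH^2(A)\simeq H^2(\OO)$. This group is zero unless $\g=\so(6)$. In that case it is spanned by $e$, and the obstruction vanishes because it is $\sigma$-invariant. By \eqref{orbit}, $\mathrm{res}$ is surjective. So $u$ is not a zero divisor, and $HH^\bullet(A)/(u)\simeq H^\bullet(\OO)$.

It remains to split this ring homomorphism. Lift $\zeta$ and the generators of $\CC[\mathfrak t]^{W_Q}$. For $\g\neq\so(6)$, the relations $p_1,\ldots,p_{r-1}$ have cohomological degree at most $d-2$, so they hold for the lifts. For $\so(6)$ we have $\mathcal J=\CC[e]/(e^3)$. The cube of the lift of $e$ is a multiple of $u$ and is odd under $\sigma$, so it is zero.
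\end{proof}

\begin{remark}
For $\g=\mathfrak{sp}(2n)$ the orbit is a rational homology sphere of dimension $4n-1$, and Proposition \ref{gysin} shows that $u$ spans $HH^{2n}(A)$. Under \eqref{dual} and the decomposition of \cite{AFLS}, this is the line of the FFS cocycle. Its square is zero, whereas in types $D$ and $E$ all powers of $u$ are nonzero.
\end{remark}

\section{Higher-Spin Algebras and Smash Products}

The higher-spin algebra in $D\geq4$ dimensions is the Joseph quotient $A$ for $\so(D+1)$. The reflection $\sigma$ fixes the Lorentz generators $L_{ab}\in\so(D)$ and changes the sign of the translations $P_a$. The algebra that enters the field equations is $\mathfrak A_D=A\rtimes\langle\sigma\rangle$.

\begin{theorem}\label{smash}
For even $D$, the ring $HH^\bullet(\mathfrak A_D)$ is isomorphic to the cohomology ring of a smooth projective quadric of complex dimension $D-2$. For all $D\geq4$,
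$$
\sum_i t^i\dim HH^i(\mathfrak A_D)=
\begin{cases}
(1+t^2+\cdots+t^{2D-4})+t^{D-2}\,,&D\text{ even},\\[2mm]
(1+t^2+\cdots+t^{2D-6})\,\dfrac{1+t^{2D-3}}{1-t^{2D-4}}\,,&D\text{ odd}.
\end{cases}
$$
\end{theorem}

\begin{proof}
Let $D=2n$. The only units of $A$ are scalars, so $\sigma$ is outer. Hence $\mathfrak A_D$ is simple and Morita equivalent to $A^\sigma$ \cite{Montgomery}. The matrices in $\overline\OO$ have square zero, which gives $P_aP_b=-\sum_cL_{ac}L_{bc}$ in $\gr A$. It follows that $A^\sigma$ is a simple quotient of $U(\so(2n))$.

To find its central character, let $A$ act on harmonic polynomials on $\CC^{D-1}$, and take $\sigma$ to reverse one coordinate. The constant polynomial is a highest weight vector for $\so(2n)$, of weight $(-\frac{D-3}2,0,\ldots,0)$. Adding $\rho$ gives $(\frac12,n-2,\ldots,1,0)$. This weight is regular, with integral Weyl group of type $D_{n-1}$. By Theorem \ref{regular}, $HH^\bullet(A^\sigma)$ is the cohomology ring of the quadric $SO(2n)/(SO(2)\times SO(2n-2))$.

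Let $D=2n-1$. We use the standard decomposition (see \cite[Section 4]{SS})
$$
HH^\bullet(\mathfrak A_D)\simeq HH^\bullet(A)^\sigma\oplus HH^\bullet(A,A\sigma)^\sigma\,.
$$
By Theorem \ref{joseph} and \eqref{Dn}, the first summand is $\CC[c]/(c^{n-1})\otimes\Lambda[\zeta]\otimes\CC[u]$.

The Koszul model of $\OO^\sigma$ is obtained from that of $\OO$ by setting $y_{n-2}=0$ and dropping the Pfaffian. Hence $H^\bullet(\OO^\sigma)=\CC[c]/(c^{n-2})\otimes\Lambda[\zeta]$, and the restriction from $H^\bullet(\OO)$ is surjective. Since $d\geq6$, Proposition \ref{gysin} lifts $1\in H^0(\OO^\sigma)$ to a class in $HH^2(A,A\sigma)$. As $\mathrm{res}$ is a module homomorphism, it is then surjective. So $HH^\bullet(A,A\sigma)$ is a free $\CC[u]$-module whose quotient by $u$ is $H^{\bullet-2}(\OO^\sigma)$, and $\sigma$ acts on it trivially. The degrees of $c$, $\zeta$ and $u$ are $4$, $2D-3$ and $2D-4$. Adding the two summands gives the formula.
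\end{proof}

\begin{example}
For $D=4$ the quadric is $\mathbb P^1\times\mathbb P^1$, and the series is $1+2t^2+t^4$. This agrees with the computation in \cite{SS} for the Morita equivalent algebra $A_2\rtimes(\mathbb Z_2\times\mathbb Z_2)$. The two cubic vertices of the four-dimensional theory correspond to the two rulings.

For every $D>4$, the theorem gives
$$
HH^1(\mathfrak A_D)=0\,,\qquad HH^2(\mathfrak A_D)\simeq\CC\,,\qquad HH^3(\mathfrak A_D)=0\,.
$$
So the two-cocycle that determines the cubic vertex is unique up to a factor and a coboundary. Moreover, $\mathfrak A_D$ has a versal formal deformation over a power series ring in one variable, from which every formal deformation is induced. The construction of \cite{SS3} produces all the vertices from such a deformation, and its input is therefore unique up to equivalence and a substitution of the parameter. This statement concerns the formal consistency of the equations; it says nothing about their space-time locality.
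\end{example}

\end{document}
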